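# Tunable tunneling beyond the mean field: The number of atoms that a trap of finite depth can hold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tunneling of a repulsive one-dimensional Bose gas in a trap of finite depth is treated with the exact $N$-body Hamiltonian. For a well of arbitrary shape, the decay constant set by the exact separation energy is proven to agree with that of the nonlinear Schrödinger equation to within $O(\ln N/N)$, uniformly through the delocalization transition. For a single well the transition also limits the dynamics. Whatever the initial state and the number of atoms, the time-averaged number near the trap exceeds the mean-field critical number by at most a logarithm. Ground states come within a bounded number of atoms of this critical number. The population of the trap is thus controlled by the scattering length to logarithmic accuracy.

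## I. Introduction

In a trap of finite depth, the strength of the atomic interactions sets how far a Bose-Einstein condensate reaches into the barrier. Carr, Mahmud, and Reinhardt [1] made this quantitative by solving the nonlinear Schrödinger equation (NLS)

$$[-\partial_x^2+\eta|f|^2+V^{trap}(x)]f=\mu f \tag{1}$$

for a square well of depth $V_0$. For $\eta>0$ the normalized ground state decays as $e^{-k|x|}$, with $k=\sqrt{V_0-\mu}$. This constant vanishes at a critical nonlinearity $\eta_0$, past which the state is only partially localized.

These are mean-field statements, and the mean field is hardest to justify at the transition. There the gap closes, and the outermost atoms are so dilute that they are strongly correlated. It is proven here that both the decay constant and the transition survive in the exact theory.

Write $V^{trap}=V_0-W$, where $W\ge0$ is bounded, has positive integral, and vanishes for $|x|>l$. With energies measured from the top of the well, the Lieb-Liniger Hamiltonian [2] is

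$$H_N=\sum_{i=1}^N[-\partial_i^2-W(x_i)]+c\sum_{i\ne j}\delta(x_i-x_j),\qquad c>0 . \tag{2}$$

It corresponds to Eq. (1) with $\eta=2cN$. Let $E_N$ be the bottom of its spectrum, with $E_0=0$. The exact counterpart of $k$ is

$$\kappa_N=\sqrt{E_{N-1}-E_N}. \tag{3}$$

For $0\le k<\kappa_1$, let $2M(k)$ be the value of $\eta$ at which the nodeless solution of Eq. (1) has $\mu=V_0-k^2$. Then $\eta_0=2M(0)$, and the mean-field critical number is $N_0=M(0)/c$. Fix any $k_1<\kappa_1$. Constants $C$ depend only on $W$ and $k_1$, and may change from line to line.

**Theorem 1.** *For all sufficiently small $c$ and all $0\le k\le k_1$,*

$$N\le M(k)/c-C\quad\Longrightarrow\quad\kappa_N>k, \tag{4a}$$

$$N\ge M(k)/c+C\ln(2+1/k)\quad\Longrightarrow\quad\kappa_N<k\qquad(k>0). \tag{4b}$$

Call $W$ a *single well* if it is nondecreasing for $x<0$ and nonincreasing for $x>0$. Square wells and truncated harmonic wells are examples. Let $N_R(t)$ be the expected number of atoms in $[-R,R]$ under the evolution generated by $H_N$.

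**Theorem 2.** *Let $W$ be a single well. For every $N$, every $c\le1$, every $R>0$, and every initial state of finite energy,*

$$\limsup_{t_1\to\infty}\frac1{t_1}\int_0^{t_1}N_R(t)\,dt\le N_0+C\ln(2+R+1/c). \tag{5}$$

The closest earlier work concerns particular wells. For a delta function, Kolomeisky, Straley, and Kalas [3] obtained the critical number in the mean field, and noted that this approximation becomes doubtful at threshold. Brauneis et al. [4] tested it numerically. The square well was studied by approximate and numerical methods in Ref. [5].

On the rigorous side, the leading order of the energy is known for the delta function [6]. The separation energy has been expanded to all orders [7], but for less singular interactions and at a fixed distance from threshold. For Coulomb bosons the critical number is known to leading order [8,9], and Lenzmann and Lewin [10] bounded the time-averaged number of electrons near a nucleus of charge $Z$ by $4Z$ to leading order.

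An estimate of the total energy with a bounded error would not give Theorem 1. Near the transition the mean-field energy varies as $c^2(N_0-N)^3$, so such an estimate locates the transition only to within $c^{-2/3}$ atoms.

The proofs borrow Lieb's weighted removal of a particle [11], the cell method [12], and virial weights of cubic growth [10,13]. The use of the gaps between atoms as coordinates is suggested by Gaudin's solution on the half-line [14]. The new ingredients are a weight fitted to the mean-field state and a trial state that adds one atom to the exact ground state.

In Sec. II both theorems are proven. Section III evaluates $\eta_0$ in two limits, Sec. IV applies the results to tunable tunneling, and Sec. V is a summary. One inequality is proven in the Appendix.

## II. Finite well

Three standard facts are used [15]. First, $E_N\le E_{N-1}$. Second, $E_N$ is unchanged if Bose symmetry is dropped. Third, if $\kappa_N>0$ there is a positive, symmetric, exponentially decaying ground state.

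### A. Mean-field states

With $u=\sqrt{\eta/2}\,f$, Eq. (1) becomes

$$-u''-Wu+2u^3=-k^2u,\qquad M(k)=\int u^2 . \tag{6}$$

For $0\le k<\kappa_1$ the functional $\int(v'^2-Wv^2+k^2v^2+v^4)$ is bounded below and takes negative values. A minimizer gives a positive solution $u$ that vanishes at infinity. Two such solutions $u,\tilde u$, with $k\le\tilde k$, satisfy

$$(u\tilde u'-u'\tilde u)'=u\tilde u\,(\tilde k^2-k^2+2\tilde u^2-2u^2). \tag{7}$$

Integration over a maximal interval on which $\tilde u>u$ gives a contradiction. Thus $u$ is unique and decreases with $k$. On any bounded interval it is therefore bounded above and away from zero, uniformly for $k\le k_1$.

Outside the well $u=k\,\mathrm{csch}(ky)$, where $y=|x|-b_\pm$ for constants $b_\pm$. At $k=0$ this reads $u=1/y$. Define

$$p=-u'/u,\qquad q=u+k,\qquad z(x)=\int_x^\infty u^2,\qquad \rho_*=u^2/c .$$

Then $|p|\le Cq$ and $|q'|\le Cq^2$ everywhere. For $x>l$,

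$$p=k+z,\qquad u^2=z^2+2kz,\qquad p'=-u^2 . \tag{8}$$

Integration of Eq. (7) over the line gives $\int_{-l-1}^{l+1}(u^2-\tilde u^2)\le C(\tilde k-k)$. The mass beyond a point outside the well is $\sqrt{u^2+k^2}-k$. This expression increases with $u$, and near the well it decreases with $k$ at a rate between $1/C$ and 1. Hence

$$\frac1C\le\frac{M(k)-M(\tilde k)}{\tilde k-k}\le C\qquad(0\le k<\tilde k\le k_1). \tag{9}$$

The weights used below are built from the operator

$$\mathcal L\varphi=-\tfrac12\varphi''+p\varphi'+2u^2\varphi=-\frac{(u^2\varphi')'}{2u^2}+2u^2\varphi . \tag{10}$$

Outside the well, $\mathcal L|p|=0$ and $\mathcal Lw_0=1$, where $w_0=(y|p|-1)/k^2$. At $k=0$ this is $w_0=y^2/3$.

Requiring that $w=w_0+A_\pm|p|$ outside $[-l,l]$ imposes Robin conditions of the coercive sign at $\pm l$. There is therefore a unique solution of $\mathcal Lw=1$ of this form, and $|A_\pm|\le C$. At its minimum $2u^2w\ge1$, so $w\ge1/C$. Since $w_0\le\min(y^2/3,\,y/k)$ and $|w_0'|\le2w_0/y$,

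$$|w'|\le Cqw,\qquad \int wu^2q\le C\ln(2+1/k). \tag{11}$$

### B. Fluctuations about the mean field

Let $\Phi\in H^1(\mathbb R^N)$ be normalized, with density $\rho$, so that $\int\rho=N$. Put $d_i=\partial_i+p(x_i)$. For a weight $\varphi>0$ define

$$T[\varphi]=\sum_i\int\varphi(x_i)|d_i\Phi|^2,$$

$$I[\varphi]=\Big\langle\sum_{i\ne j}\varphi(x_i)\delta(x_i-x_j)\Big\rangle-2\int\varphi\rho_*\rho+\int\varphi\rho_*^2 . \tag{12}$$

Because $p^2-p'=k^2-W+2u^2$,

$$\langle H_N\rangle+k^2N=T[1]+cI[1]-c\int\rho_*^2 . \tag{13}$$

Divide the line into cells $B$ with $\int_Bq=\delta$. Let $\ell_B$ be the length of a cell and $\varphi_B$ the value of $\varphi$ at its center. Let $n_B$ be the number of atoms in it, and $m_B=\int_B\rho_*$.

**Lemma.** *Suppose $|\varphi'|\le Kq\varphi$, and let $\delta$ be small, depending on $K$. Then for every $N$, $c$, and $\Phi$,*

$$\tfrac14T[\varphi]+cI[\varphi]\ge\sum_B\frac{\varphi_B}{\ell_B^2}\langle D_B\rangle-C\int\varphi u^2q . \tag{14}$$

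*Here $D_B$ is a function of $n_B$ satisfying*

$$D_B\ge\tfrac1{16}c\ell_B(m_B-n_B)_+^2,\qquad \epsilon_0n_B\le D_B+C\Big(1+\frac1{c\ell_B}\Big), \tag{15}$$

*where $\epsilon_0>0$ is an absolute constant. In Eq. (14), $C$ may also depend on $K$ and $\delta$.*

The proof is in the Appendix.

### C. Localized states

#### 1. Removal of an atom

Let $\Psi$ be the ground state, with $\kappa_N>0$ and $\kappa_N\ge k$. Test the eigenvalue equation against $\varphi(x_1)\Psi$. At fixed $x_1$, the energy of the other atoms is at least $E_{N-1}$. Therefore

$$\int\Big\{\varphi(\partial_1\Psi)^2+\varphi'\Psi\partial_1\Psi+\varphi\Big[\kappa_N^2-W+2c\sum_{j>1}\delta(x_1-x_j)\Big]\Psi^2\Big\}\le0, \tag{16}$$

where $\varphi$ and $W$ are evaluated at $x_1$.

Weights supported outside the well give $(\sqrt\rho)''\ge\kappa_N^2\sqrt\rho$ there, as in Ref. [16]. So $\rho\,e^{2\kappa_N|x|}$ is nonincreasing in $|x|$ for $|x|>l$, which shows that $\kappa_N$ controls the tunneling.

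Now multiply Eq. (16) by $N$, replace $\kappa_N$ by $k$, and write $\partial_1=d_1-p$. If $u^2\varphi'\to0$ at infinity, then $\int(\mathcal L\varphi)\rho_*=2\int u^2\varphi\rho_*$, and the result is

$$T[\varphi]+2cI[\varphi]+\int(\mathcal L\varphi)(\rho-\rho_*)\le0 . \tag{17}$$

For $k>0$ take $\varphi=w$. The last term is then $N-M(k)/c$. By Eqs. (11) and (14), the first two terms add up to at least $-C\ln(2+1/k)$. This proves Eq. (4b).

#### 2. Addition of an atom

Let $N$ be the first integer with $\kappa_{N+1}\le k$. If there is none, Eq. (4a) is immediate. Otherwise $N\ge1$ and $\kappa_N>k$, and it must be shown that $N\ge M(k)/c-C$. It may be assumed that $N\le M(k)/c$. Let $\Psi$ be the ground state of $H_N$.

**The density near the well.** The trial state $u(x_0)\Psi$ and the inequality $E_{N+1}\ge E_N-k^2$ give

$$\int u^2(\rho-\rho_*)\ge0 . \tag{18}$$

Equation (17) with $\varphi=1$ then gives $T[1]+2cI[1]\le0$. With Eq. (14) it follows that

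$$T[1]\le C,\qquad T[1]+cI[1]\le C . \tag{19}$$

Fix $L\ge l$, and let $|h|\le u^2$ with $h$ supported in $[-L,L]$. Solve $\mathcal L\varphi=2u^2+h$, with $\varphi-1$ a multiple of $|p|$ on each side of this interval. The maximum principle gives $\frac12\le\varphi\le\frac32$, and $|\varphi'|\le C_Lq$. Equations (14), (17), and (18) then yield $\int h(\rho-\rho_*)\le C_L$. Choosing $h=u^2\,\mathrm{sgn}(\rho-\rho_*)$ on $[-L,L]$ gives

$$\int_{-L}^L|\rho-\rho_*|\le C_L . \tag{20}$$

It remains to count the atoms in the tails.

**The outer atoms avoid the well.** Order the atoms so that $x_1>\dots>x_N$. Apply the Lemma with $\varphi=1$ and with a cell $B_0$ whose left end is $l+1$. There is a constant $t_0>0$, independent of $k$ and $c$, such that $m_{B_0}\ge2t_0/c$. Put $J=\lfloor t_0/c\rfloor$. By Eq. (20), $N>J$ for small $c$.

If $x_J\le l+1$, then $n_{B_0}\le m_{B_0}/2$. Equations (13)–(15) and (19) therefore show that $H_N-E_N\ge1/(C_1c)$ on states supported where $x_J\le l+1$, for some constant $C_1$.

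Following Agmon [17], set

$$G=\exp[\alpha\min\{1,(l+1-x_J)_+\}]-1,\qquad \alpha^2=\frac1{4C_1c}.$$

Then

$$4\alpha^2\|G\Psi\|^2\le\langle G\Psi,(H_N-E_N)G\Psi\rangle=\|\Psi\nabla G\|^2\le2\alpha^2(\|G\Psi\|^2+1).$$

Hence $\|G\Psi\|\le1$, and for small $c$

$$\mathrm{Prob}(x_J\le l)\le(e^\alpha-1)^{-2}\le c^4 . \tag{21}$$

**The trial state.** Restrict $\Psi$ to the ordered sector and normalize it there. On this sector the energy is

$$\int\Big(|\nabla\Phi|^2-\sum_jW(x_j)|\Phi|^2\Big)+c\sum_j\int_{x_j=x_{j+1}}|\Phi|^2,$$

and no boundary condition is imposed on $\Phi$. Define

$$\lambda_j=\frac12\int_{x_j=x_{j+1}}\Psi^2=-\int\Psi(\partial_1+\dots+\partial_j)\Psi .$$

It will be shown that

$$\lambda_K\le\tfrac12cK^2+kK+C\qquad(1\le K\le J). \tag{22}$$

For $s>0$ and a function $F$ of one variable $g>0$, let

$$(U_sF)(g)=e^{-sg}\big(F(g),\ \sqrt{2s}\,F(g+\cdot)\big).$$

This function takes values in $\mathbb C\oplus L^2(0,\infty)$. Direct calculation gives

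$$\|U_sF\|=\|F\|,\qquad (U_sF)'=U_s(F'-sF),\qquad |U_sF(0)|^2=|F(0)|^2+2s\|F\|^2 . \tag{23}$$

Use as coordinates the gaps $g_j=x_j-x_{j+1}$ for $1\le j<K$, together with $x_K,\dots,x_N$. Put $\sigma=k+c$, and apply $U_s$ to $\Psi$ in each gap $g_j$, with $s=\sigma(1-j/K)$. Then add an atom at $x_0=x_1+g_0$, with the factor $\sqrt{2\sigma}e^{-\sigma g_0}$.

The result is a normalized vector-valued state of $N+1$ atoms, to which the variational principle applies componentwise. By Eq. (23), its energy differs from $E_N$ as follows.

- The new atom has kinetic energy $\sigma^2$.
- For $1\le j\le K$, $\partial_j$ is replaced by $\partial_j+\sigma/K$. This adds $\sigma^2/K-2\sigma\lambda_K/K$.
- The contact energy rises by $2c\sigma\sum_{j=0}^{K-1}(1-j/K)=c\sigma(K+1)$.
- Since $W\ge0$, the potential energy rises by at most $\langle\sum_{j<K}W(x_j)\rangle$. By Eq. (21) this is at most $Cc^3$.

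The sum of these changes is at least $E_{N+1}-E_N\ge-k^2$. Solving for $\lambda_K$, and using $k^2+\sigma^2\le2\sigma^2$, $\sigma\ge c$, and $cK\le t_0$, gives Eq. (22).

**Counting the tail.** Let $\Theta$ be smooth and nondecreasing, equal to 0 for $t\le t_0/4$ and to 1 for $t\ge t_0/2$. Put $\theta=\Theta'$ and $\theta_m=\max\theta$, and define

$$\chi_j(x)=\Theta(cj)-\Theta(z(x)).$$

The function $\theta(z(x))$ is supported in a fixed bounded interval to the right of $l$. Integrating $\sum_j\partial_j[\chi_j(x_j)\Psi^2]$ over the sector gives

$$2\sum_j[\Theta(cj+c)-\Theta(cj)]\lambda_j=\int\theta(z)u^2\rho-2\Big\langle\sum_j\chi_jp\Big\rangle+2\sum_j\langle\chi_j\Psi,d_j\Psi\rangle,$$

where $\chi_j$ and $p$ are evaluated at $x_j$. By Eqs. (22) and (8), the left side is at most

$$\frac1c\int\theta(t)(t^2+2kt)\,dt+C=\int\theta(z)u^2\rho_*+C .$$

Equations (19) and (20) and the Schwarz inequality now give

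$$\Big\langle-2\sum_j\chi_jp-\frac1{\theta_m}\sum_j\chi_j^2\Big\rangle\le C . \tag{24}$$

Let $n(x)$ be the number of atoms to the right of $x$, and let $\Lambda(t)=\int_0^t\Theta$. Since $\Lambda$ is convex,

$$\Gamma(x)=\Lambda(cn)-\Lambda(z)-\Theta(z)(cn-z)\ge0 .$$

For $r=1,2$ define

$$S_r(x)=\sum_{j\le n(x)}\chi_j(x)^r-\frac1c\int_0^{z}[\Theta(t)-\Theta(z)]^r\,dt .$$

Comparison of the sum with an integral gives $S_1=\Gamma/c+O(1)$. Differentiation gives

$$S_1'=-\sum_j\chi_j\,\delta(x-x_j)+\theta(z)u^2(n-z/c),$$

$$S_2'=-\sum_j\chi_j^2\,\delta(x-x_j)+2\theta(z)u^2S_1 .$$

Suppose $x_J>l$. Then $S_1(l)$ and $S_2(l)$ are $O(1)$, and $\chi_j(x_j)=0$ for every atom with $x_j\le l$. Both $S_r$ vanish for large $x$. Integrate $pS_1'$ and $S_2'$ over $(l,\infty)$ and use $p'=-u^2$, to obtain

$$-\sum_j\chi_jp=\int_l^\infty u^2\Big[\frac\Gamma c-p\,\theta(z)\Big(n-\frac zc\Big)\Big]+O(1),$$

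$$\sum_j\chi_j^2=\frac2c\int_l^\infty u^2\theta(z)\Gamma+O(1).$$

When $x_J\le l$ all these terms are $O(1/c)$, so that case is negligible by Eq. (21). On substitution into Eq. (24), the terms in $\Gamma$ have a nonnegative sum and may be dropped. What remains is

$$\int p\,\theta(z)u^2\,[\langle n(x)\rangle-z(x)/c]\,dx\ge-C .$$

By Eq. (20), the bracket equals $\int_l^\infty(\rho-\rho_*)+O(1)$ on the support of $\theta(z)$. Moreover, $\int p\,\theta(z)u^2=\int(k+t)\theta(t)\,dt\ge t_0/4$. Hence

$$\int_l^\infty(\rho-\rho_*)\ge-C .$$

The left tail is treated by reflection. Adding Eq. (20) gives $N\ge M(k)/c-C$, which completes the proof of Theorem 1.

### D. The delocalization transition

Let $k(\eta)$ solve $2M(k)=\eta$ for $\eta\le\eta_0$, and put $k(\eta)=0$ for $\eta>\eta_0$. Fix $\eta_1>2M(k_1)$. Equations (4) and (9) give, for small $c$ and all $\eta=2cN\ge\eta_1$,

$$k(\eta)-Cc\le\kappa_N\le k(\eta)+Cc\,\ln\Big(2+\frac1{k(\eta)+c}\Big). \tag{25}$$

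For bounded $\eta$ the error is $O(1/N)$ at a fixed distance below the transition, and at most $O(\ln N/N)$ through it.

Setting $k=0$ in Eq. (4a) shows that every $N\le N_0-C$ has a bound ground state. Equation (4b), together with $M(k)\le M(0)$ and $\kappa_N\le\kappa_1$, gives

$$\kappa_N\le C\,e^{-(N-N_0)/C}\qquad(N\ge N_0). \tag{26}$$

### E. Time-dependent states

Let $W$ be a single well and set $k=0$.

**The state $u$ has one hump.** Otherwise, for some $\lambda>0$, a bounded component of $\{u<\lambda\}$ lies between two components of $\{u>\lambda\}$. In each of the latter, $u''=(2u^2-W)u$ is negative on a set of positive measure, and there $W>2\lambda^2$. Since $W$ is a single well, $W>2\lambda^2$ throughout the component in between. Then $u$ is concave on that component and equals $\lambda$ at its ends, which is a contradiction. So for some $x_*\in[-l,l]$, $(x-x_*)\,p(x)\ge0$ for all $x$.

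**The virial identity.** Let $\xi$ be bounded, with $\varphi=\xi'$ bounded and Lipschitz, and put

$$A=-i\sum_j[\xi(x_j)\partial_j+\partial_j\xi(x_j)].$$

The group generated by $A$ moves each atom along the flow of $2\xi$, and it preserves $H^1(\mathbb R^N)$. Differentiating the energy along this group gives, for states of finite energy,

$$\frac{d\langle A\rangle}{dt}=4\sum_i\int\varphi(x_i)|\partial_i\Psi|^2+2c\Big\langle\sum_{i\ne j}\varphi(x_i)\delta(x_i-x_j)\Big\rangle+\int(2\xi W'-\varphi'')\rho .$$

The derivatives in the last term are taken as distributions. In terms of Eq. (12) this is

$$\frac{d\langle A\rangle}{dt}=4T[\varphi]+2cI[\varphi]+\int Y(\rho-\rho_*), \tag{27}$$

$$Y=4p\varphi'+4(W-u^2)\varphi-\varphi''+2\xi W'=2\mathcal L(\varphi-2p\xi).$$

The last equality follows from $p'=p^2+W-2u^2$. The constant term in Eq. (27) follows from $\int Yu^2=2\int\varphi u^4$.

**The choice of $\xi$.** Consider

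$$\xi(x)=\frac1{u(x)^2}\int_{x_*}^xwu^2 . \tag{28}$$

Then $\varphi-2p\xi=w$, so $Y=2$. Because $p$ and $\xi$ have the same sign, $\varphi=w+2p\xi\ge w\ge1/C$. Outside the well, $\varphi$ equals $y^2$ plus a multiple of $y$.

This $\xi$ is unbounded and must be cut off. Let $h$ be smooth and positive, with $h=1$ on $[-1,1]$ and $h=x^{-4}$ for $|x|\ge2$. For $R\ge2l+2$ use $\varphi_R=h(x/R)\varphi$ and $\xi_R=\int_{x_*}^x\varphi_R$. Then $Y=2$ on $[-R,R]$, and uniformly in $R$,

$$|\varphi_R'|\le Cu\varphi_R,\qquad |Y|\le C_2u^2\varphi_R\quad(|x|>R).$$

By the Lemma,

$$4T[\varphi_R]+2cI[\varphi_R]\ge2\sum_B\frac{(\varphi_R)_B}{\ell_B^2}\langle D_B\rangle-C\ln R .$$

Choose $\delta$ so small that $C_2u^2\varphi_R\le2\epsilon_0(\varphi_R)_B/\ell_B^2$ on each cell. By the second inequality in Eq. (15), the sum then absorbs $\int_{|x|>R}|Y|\rho$ up to

$$C\int_{|x|>R/2}\varphi_R\Big(u^3+\frac{u^4}c\Big)\le C\Big(1+\frac1{cR}\Big).$$

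Also $\int_{|x|>R}|Y|\rho_*\le C/(cR)$. Equation (27) becomes

$$\frac{d\langle A\rangle}{dt}\ge2[N_R(t)-N_0]-C\ln R-\frac C{cR}. \tag{29}$$

Conservation of energy keeps $\langle A\rangle$ bounded. Average Eq. (29) over time, with $R$ replaced by $R+2l+2+1/c$, which can only increase $N_R$. This proves Theorem 2.

**Sharpness.** Take $k=c$ in Eq. (4a). By Eq. (9), $N=\lfloor N_0-C\rfloor$ atoms have $\kappa_N>c$. The decay bound below Eq. (16) shows that their ground state has on average at most one atom beyond $R=l+(\ln N)/2c$. At this radius, the largest time-averaged population over all $N$ and all states therefore lies between $N_0-C$ and $N_0+C\ln(1/c)$.

## III. Limiting cases

The critical number $N_0=\eta_0/2c$ can be evaluated in two limits. The constants in Theorems 1 and 2 depend on the well and are not claimed to be uniform in either limit.

### A. Delta function

Let $W$ be a single well and $k=0$. Integration of $p'=p^2+W-2u^2$ gives $\eta_0=\int W+\int p^2$. Integration of $(u'^2-u^4)'=-W(u^2)'$ from infinity toward the hump gives $|p|\le u$. Therefore

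$$\int W<\eta_0\le2\int W . \tag{30}$$

More precisely, $\eta_0=2\int W-2\int_{-l}^l(u^2-p^2)$. The bound $|u'|\le u^2$ gives $\max u\le M(0)/2\le\frac12\int W$. So as $l\to0$ at fixed area $\zeta=\int W$, one finds $\eta_0\to2\zeta$. This agrees with the delta function solution of Ref. [1] and with the leading term of the critical number in Refs. [3,4].

### B. Deep square well

Let $W=V_0$ on $[-l,l]$, with $\sqrt{V_0}\,l\gg1$. Up to exponentially small terms, the solution inside the well is

$$u=u_m\tanh[u_m(l-|x|)+b],\qquad u_m^2=V_0/2 .$$

The matching condition $u'=-u^2$ at $x=l$ gives $\tanh b=1/\sqrt2$. Each tail has mass $u(l)$, so

$$\eta_0\simeq2V_0l+(4-2\sqrt2)\sqrt{V_0}. \tag{31}$$

The arXiv version of Ref. [1] has $2\sqrt2$ as the coefficient of the second term. For $V_0=100$ and $l=1$, Eq. (31) gives $211.7$, consistent with the value $\eta\sim210$ found numerically in that paper.

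## IV. Application: tunable tunneling

In the units of Ref. [1], a tube of cross section $L_yL_z$ and atoms of scattering length $a_s$ give $c=4\pi a_sl/(L_yL_z)$. The critical number is then

$$N_0=\frac{\eta_0L_yL_z}{8\pi a_sl},$$

and a Feshbach resonance tunes it through $a_s$.

Below the transition, Eq. (25) shows that the NLS gives the inverse tunneling length correctly up to $O(\ln N/N)$. This holds even where that length is much greater than the width of the well. Above the transition, Eq. (26) shows that the separation energy falls at least exponentially with the number of excess atoms.

Suppose next that $a_s$ is raised in a single well until $\eta>\eta_0$, and is then held fixed. The ramp may heat the gas or create solitons, and the resulting state need not be condensed. Theorem 2 applies regardless. On a long time average, the fraction of the atoms within any distance that grows at most as a power of $N$ is at most

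$$\frac{\eta_0}{\eta}+O\Big(\frac{\ln N}N\Big).$$

The remaining atoms must leave. Thus $\eta_0$, which marks the end of a branch of stationary solutions in Ref. [1], also limits what the trap can retain under any preparation.

## V. Summary

The decay constant and the delocalization transition of the NLS in a trap of finite depth have been established for the exact many-body Hamiltonian, for wells of arbitrary shape. The errors are at most logarithmic in the number of atoms. For single wells, the same critical number bounds the time-averaged population of the trap in every state.

Equation (26) makes the separation energy exponentially small beyond the transition, but does not show that it vanishes. No claim is made that the logarithms are optimal. Whether Theorem 2 holds for multiple wells is left open.

## Appendix: Proof that the fluctuations in a cell have bounded cost

The functionals $T$ and $I$ are sums over cells, and each term involves only the atoms in one cell. It suffices to fix a cell $B$, the $n$ atoms in it, and the positions of the others, and to consider an arbitrary normalized $\Phi\in H^1(B^n)$.

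Drop the index $B$ from $\ell$, $m$, and $n$, and put $\gamma=c\ell$ and $a=\gamma m$. For small $\delta$, the functions $u$, $q$, and $\varphi$ vary across the cell by factors close to 1, and $a\le2\delta^2$.

Introduce $s\in[0,1]$ by $ds=\omega\,dx$, with $\omega=\rho_*/m$, and write $\Phi=F\prod_i\omega(x_i)^{1/2}$. Since $\omega^{1/2}$ is proportional to $u$, the operator $d_i$ acts on $F$ as $\omega\,\partial/\partial s_i$. From now on $\partial_i=\partial/\partial s_i$. Put $\tau=\sum_i\|\partial_iF\|^2$.

The cell contributes at least $(\varphi_B/\ell^2)(\tau/8+\mathcal J)$ to the left side of Eq. (14), where

$$\mathcal J=\Big\langle\gamma\sum_{i\ne j}v(s_i)\delta(s_i-s_j)-2a\sum_iv(s_i)\Big\rangle+\frac{a^2\bar v}\gamma .$$

Here $v=\ell\omega\varphi/\varphi_B$ lies in $[\frac12,2]$, and $\bar v=\int_0^1v$. It will be proven that

$$\tau/8+\mathcal J\ge D-Ca, \tag{A1}$$

where

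$$16D=\begin{cases}\gamma(m-n)_+^2,&n\le n_1,\\ \gamma(n-m)^2,&n>n_1,\ \gamma n\le\beta,\\ \beta n,&n>n_1,\ \gamma n>\beta .\end{cases}$$

The absolute constants $\beta$ and $n_1$ are fixed below, and $\delta$ is taken so small that $a\le\beta/8$.

Summing Eq. (A1) over cells gives Eq. (14), because $a/\ell^2\le C\int_Bu^2q$. Equation (15) holds with $\epsilon_0=\beta/16$, since $n>m$ in the third case and $m=a/\gamma$.

If $n\le n_1$, dropping the contact term gives $\mathcal J\ge\gamma m^2/2-4an_1$, which implies Eq. (A1). Assume from now on that $n>n_1$.

**A variance bound.** If $\int_0^1h=0$, then

$$\Big\|\sum_ih(s_i)F\Big\|^2\le4\|h\|_\infty^2\,n\,(\|F\|^2+\tau). \tag{A2}$$

To see this, let $P_i$ average over $s_i$ and let $Q_i=1-P_i$, so that $\|Q_iF\|\le\|\partial_iF\|$. Then $\|\sum_ih(s_i)Q_iF\|\le\|h\|_\infty\sqrt{n\tau}$. The functions $G_i=h(s_i)P_iF$ satisfy $Q_iG_i=G_i$. Hence for $i\ne j$,

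$$|\langle G_i,G_j\rangle|=|\langle Q_jG_i,Q_iG_j\rangle|\le\|h\|_\infty^2\|Q_iF\|\,\|Q_jF\| .$$

It follows that $\|\sum_iG_i\|^2\le\|h\|_\infty^2n(\|F\|^2+\tau)$, which proves Eq. (A2).

**The contact term.** Lower the coupling in the contact term to $\gamma'=\min(\gamma,\beta/n)$, and put $r=\gamma'n\le\beta$. For each $i$ define the measure

$$V_i(ds)=v(s)\Big[\gamma'\sum_{j\ne i}\delta(s-s_j)-a\Big]ds,$$

and the function $A_i(s)=V_i([0,s])-sV_i([0,1])$, which vanishes at both ends. Integration by parts in $s_i$ gives

$$\mathcal J\ge\bar v\Big[\frac{(r-a)^2-a^2}{\gamma'}+\frac{a^2}\gamma\Big]+(r-a)\langle X\rangle-2r-2\,\mathrm{Re}\sum_i\langle A_i(s_i)F,\partial_iF\rangle,$$

where $X=\sum_i[v(s_i)-\bar v]$.

At fixed $s$, $A_i(s)$ is $\gamma'$ times a sum over $j\ne i$ of a bounded function of $s_j$ with mean zero, plus a constant of modulus at most $2|r-a-\gamma'|$. Equation (A2) therefore gives

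$$|\langle X\rangle|\le C\sqrt{n(1+\tau)},\qquad \sum_i\|A_i(s_i)F\|^2\le C[r^2(1+\tau)+n(r-a)^2].$$

The last three terms in the bound on $\mathcal J$ are thus at most

$$Cr(1+\tau)+C|r-a|\sqrt{n(1+\tau)}\le\frac{(r-a)^2}{4\gamma'}+C_0r(1+\tau)$$

in modulus, where $C_0$ is an absolute constant. Set $\beta=1/(8C_0)$ and $n_1=32C_0$. Then

$$\frac\tau8+\mathcal J\ge\bar v\Big[\frac{(r-a)^2}{2\gamma'}-\frac{a^2}{\gamma'}+\frac{a^2}\gamma\Big]-C_0r . \tag{A3}$$

**Conclusion.** If $\gamma n\le\beta$, then $\gamma'=\gamma$, and the right side of Eq. (A3) is at least $\frac14\gamma(n-m)^2-C_0\gamma n$. For $n\le2m$ the negative term is at most $2C_0a$ in modulus. For $n>2m$ it is at most $\frac18\gamma(n-m)^2$ in modulus, because $n>n_1$.

If $\gamma n>\beta$, then $r=\beta$ and $\gamma'=\beta/n$. Since $a\le\beta/8$, the right side of Eq. (A3) is at least $\beta n/8-C_0\beta\ge\beta n/16$.

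Equation (A1) holds in every case, and the Lemma is proven.
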